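\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Rot}{{\rm Rot}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}

\title{An explicit potential with prescribed rotation set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucherenko and Wolf proved that every non-empty compact convex set $K\subset\bR^m$ is the generalized rotation set of a continuous potential on a full shift. We give a short elementary proof. A single formula defines a continuous map, independent of $K$, that returns the slope of every mechanical sequence. The required potential is this map followed by the nearest-point projection onto $K$. The method also applies to the shift on two symbols and to every infinite transitive subshift of finite type.
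\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Consider a continuous self-map $f$ of a compact metric space $X$, and write $\cM$ for its set of invariant Borel probability measures. The \emph{generalized rotation set} of a continuous potential $\Phi:X\to\bR^m$ is
\[
\Rot(\Phi)=\left\{\int\Phi\,d\mu:\ \mu\in\cM\right\}.
\]
This set is non-empty, compact and convex, and one may ask whether anything more can be said about its shape. For a locally constant potential on a transitive subshift of finite type it is a polytope, by work of Ziemian \cite{Z}. Kucherenko and Wolf \cite[Theorem A]{KW} showed that for continuous potentials on full shifts there is no further restriction.

We know of three proofs of this fact. The original one builds a sequence of potentials by induction, redefining each on cylinders around periodic orbits so that the rotation sets approach the target. It treats the plane first and reaches higher dimensions through Lipschitz charts of the boundary. Pavez-Molina \cite{P} obtained the result for all non-uniquely ergodic systems with dense periodic measures, and showed moreover that $\Phi\mapsto\Rot(\Phi)$ is open. His proof iterates a perturbation near periodic orbits, controlled by an approximate Ma\~n\'e lemma. Recently Hou, Lin and Tian \cite{HLT} prescribed both the rotation set and the entropy spectrum on transitive two-sided subshifts of finite type, using faces of the Choquet simplex $\cM$ and Lazar's selection theorem.

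The purpose of this note is to show that, if only the rotation set is to be prescribed, the potential can simply be written down.

\subsection{Statement of the Results}
We prove the realization theorem of \cite{KW} in the following form (Theorem \ref{thm1} below).

\begin{thmA}
For every non-empty compact convex set $K\subset\bR^m$ there is a continuous potential $\Phi$ on the one-sided full shift with $2^m$ symbols such that $\Rot(\Phi)=K$.
\end{thmA}

It is enough to find a continuous $\Phi:X\to K$ such that each $w\in K$ is the constant value of $\Phi$ along some orbit. We use the orbit of the mechanical sequence of slope $w$, whose partial sums stay within a bounded distance of $w,2w,3w,\dots$. The only issue is to recover $w$ by a function that is continuous on the whole shift, which the limit of the Birkhoff averages is not. Lemma \ref{lem1} gives such a function. The proof involves no approximation of $K$ and no information about its boundary or its dimension.

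Two of the ingredients are borrowed. Mechanical (Sturmian) sequences go back to Morse and Hedlund \cite{MH}. Kucherenko and Quas \cite{KQ} used them as labels for a continuum of disjoint subshifts, on each of which a potential is given a prescribed constant value, in order to realize pressure functions. Their construction is the closest in spirit to ours. The nearest-point projection was applied to potentials in \cite{P}, as an adjustment step in the proof of openness. What we add is the formula of Lemma \ref{lem1} and the observation that it reduces Theorem A to these two ingredients.

In the plane, \cite[Theorem 1]{KW} needs only two symbols. Theorem \ref{thm2} recovers this in every dimension, and covers all infinite transitive subshifts of finite type. We do not reprove the additional conclusions of \cite{P,HLT} or the results on entropy in \cite{KW}.

Section 2 fixes notation, Section 3 contains the whole proof of Theorem A, and Section 4 treats subshifts of finite type.

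\section{Preliminaries}

\subsection{Shifts and subshifts}
The one-sided full shift on a finite alphabet $\cA$ is the space of sequences $x=(x_n)_{n\ge1}$ in $\cA$, with the product topology and the map $f(x)_n=x_{n+1}$. A $0$--$1$ matrix $A$ indexed by $\cA$ defines the subshift of finite type $X_A$, consisting of the one-sided (or two-sided) sequences with $A_{x_n,x_{n+1}}=1$ for all $n$. A finite word is \emph{admissible} if its consecutive letters satisfy this condition. We denote Birkhoff sums by $S_k\psi=\sum_{j=0}^{k-1}\psi\circ f^j$.

\subsection{Two standard facts}
The proof of Theorem A uses only the following textbook results.
\begin{enumerate}
\item[(F1)] If $K\subset\bR^m$ is non-empty, compact and convex, then the nearest-point projection $p_K:\bR^m\to K$ is $1$-Lipschitz and fixes every point of $K$ \cite[Section 1.2]{S}.
\item[(F2)] A non-empty compact set $Y$ with $f(Y)\subset Y$ carries an invariant probability measure, which may be taken to be ergodic (Krylov--Bogolyubov; see \cite[Section 6.2]{W}).
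\end{enumerate}

\section{Construction of the potential}

We begin with a continuous function that agrees with the Birkhoff average on all orbits whose deviation from linear growth is at most $c$.

\begin{lemma}\label{lem1}
Let $f:X\to X$ and $\psi:X\to\bR$ be continuous and let $c>0$. Define
\begin{equation}\label{defg}
b_n(x)=\min_{1\le k\le n}\frac{S_k\psi(x)+c}{k},\qquad
g(x)=\sup_{n\ge1}\left(b_n(x)-\frac{2c}{n}\right).
\end{equation}
Then $g$ is finite and continuous, and $g(x)=t$ whenever $|S_k\psi(x)-kt|\le c$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The function $M_N=\max_{n\le N}(b_n-2c/n)$ is continuous. For $n>N$ we have $b_n-2c/n\le b_N\le M_N+2c/N$. Hence
\begin{equation}\label{unif}
M_N\le g\le M_N+\frac{2c}{N},
\end{equation}
so $g$ is a uniform limit of continuous functions.

If $|S_k\psi(x)-kt|\le c$ for all $k$, then $t\le (S_k\psi(x)+c)/k\le t+2c/k$ for all $k$, and so $t\le b_n(x)\le t+2c/n$. Thus $b_n(x)-2c/n$ lies in $[t-2c/n,\,t]$ for every $n$, and $g(x)=t$.
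\end{proof}

\begin{theorem}\label{thm1}
Let $(X,f)$ be the one-sided full shift on the alphabet $\{0,1\}^m$, and let $K\subset\bR^m$ be non-empty, compact and convex. Then $\Rot(\Phi)=K$ for some continuous $\Phi:X\to K$.
\end{theorem}

\begin{proof}
Scaling and translating a potential does the same to its rotation set, so we may assume that $K\subset[0,1]^m$. Let $\psi_i(x)$ be the $i$-th coordinate of the first letter of $x$, and let $g_i$ be the function \eqref{defg} for $\psi=\psi_i$ and $c=1$. Put
\[
\Phi=p_K\circ(g_1,\dots,g_m).
\]
By Lemma \ref{lem1} and (F1), $\Phi$ is continuous. Its values lie in the compact convex set $K$, so $\Rot(\Phi)\subset K$.

Conversely, let $w\in K$. Define the \emph{mechanical sequence} $y\in X$ of slope $w$ by
\[
y_n=\lfloor nw\rfloor-\lfloor (n-1)w\rfloor\in\{0,1\}^m,
\]
where integer parts are taken coordinatewise. For all $j\ge0$ and $k\ge1$, the sum
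\[
S_k\psi_i(f^j(y))=\lfloor (j+k)w_i\rfloor-\lfloor jw_i\rfloor
\]
differs from $kw_i$ by less than $1$. Lemma \ref{lem1} gives $g_i(f^j(y))=w_i$ for each $i$, so $\Phi(f^j(y))=p_K(w)=w$ for all $j\ge 0$. By continuity, $\Phi\equiv w$ on the orbit closure of $y$. This set carries an invariant probability measure $\mu$ by (F2), and $\int\Phi\,d\mu=w$. Therefore $K\subset\Rot(\Phi)$.
\end{proof}

\begin{remarks}
(i) Since $\mu$ may be taken ergodic, every point of $K$ is the integral of $\Phi$ with respect to an ergodic measure.

(ii) The construction comes with a modulus of continuity. For $\psi=\psi_i$, the function $M_N$ depends only on the first $N$ letters. So if $K\subset[0,1]^m$ and $x,x'$ share their first $N$ letters, then \eqref{unif} and (F1) give $\|\Phi(x)-\Phi(x')\|_2\le 2\sqrt m/N$.
\end{remarks}

\section{Two symbols and subshifts of finite type}

To make the alphabet independent of $m$, we use one more classical fact: there is a continuous surjection $[0,1]\to[0,1]^m$ (Peano \cite{Pe} for $m=2$, and iteration for larger $m$). Extending it by constants, we obtain a continuous map $\gamma:\bR\to\bR^m$ with $\gamma([0,1])=[0,1]^m$.

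\begin{theorem}\label{thm2}
Let $X=X_A$ be a one-sided or two-sided subshift of finite type, where $A$ is irreducible and is not a permutation matrix. Then every non-empty compact convex set $K\subset\bR^m$ is the rotation set of a continuous potential on $X$.
\end{theorem}

\begin{proof}
Again assume that $K\subset[0,1]^m$. It suffices to find a continuous $g:X\to\bR$ with the following property:
\begin{equation}\label{star}
\text{for each $t\in[0,1]$ there is $y\in X$ with $g(f^j(y))=t$ for all $j\ge0$.}
\end{equation}
Indeed, $\Phi=p_K\circ\gamma\circ g$ then takes values in $K$. Each $w\in K$ equals $\gamma(t)$ for some $t\in[0,1]$, so $\Phi\equiv w$ on an orbit closure, and $\Rot(\Phi)=K$ by (F2). For the one-sided full shift on two symbols, the function $g_1$ from the proof of Theorem \ref{thm1} with $m=1$ satisfies \eqref{star}, and we are done.

In general, some letter $a$ has two distinct successors $b$ and $b'$. By irreducibility there is a shortest word $u$ such that $ua$ is admissible and begins with $ab$. Define $v$ in the same way with $b'$ in place of $b$. By minimality, $a$ occurs in $u$ and in $v$ only as the first letter. Every infinite concatenation of copies of $u$ and $v$ is admissible, and in it the pair $ab$ starts exactly where a copy of $u$ starts. Let $p$ and $q$ be the lengths of $u$ and $v$, and put $L=pq$. Define $\psi(x)=p$ if $x_1x_2=ab$, and $\psi(x)=0$ otherwise. The blocks $U=u^q$ and $V=v^p$ both have length $L$. Along a concatenation, $\psi$ sums to $L$ over each block $U$ and to $0$ over each block $V$.

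Given $t\in[0,1]$, let $y_1y_2\dots$ be the concatenation whose $n$-th block is $U$ if $\lfloor nt\rfloor-\lfloor(n-1)t\rfloor=1$, and $V$ otherwise. In the two-sided case, fill the remaining positions with copies of $v$. Then $S_{lL}\psi(y)=L\lfloor lt\rfloor$ for all $l\ge0$. Since $\psi\ge0$, for $lL\le k\le(l+1)L$ both $S_k\psi(y)$ and $kt$ lie in $[L(lt-1),\,L(lt+1)]$. Hence $|S_k\psi(y)-kt|\le 2L$ for all $k\ge0$. Subtracting two such estimates, we get
\[
|S_k\psi(f^j(y))-kt|\le 4L\qquad\text{for all } j\ge0,\ k\ge1.
\]
Lemma \ref{lem1} with $c=4L$ now gives \eqref{star}.
\end{proof}

\end{document}
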